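\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Leray--Hopf solutions need not be suitable]{Leray--Hopf Solutions of the Forced Navier--Stokes Equations Need Not Be Suitable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local energy inequality for the 3D Navier--Stokes equations does not follow from the global one, for forces in the class $L^1_tL^2_x+L^2_t\dot H^{-1}_x$ of the Leray--Hopf theory. For every $L^2$ datum there are an arbitrarily small force and a Leray--Hopf solution that is not suitable in any open set. The local energy defect can be prescribed as a signed sum of Dirac masses. As a consequence, the Caccioppoli inequalities behind the one-scale regularity criteria fail for Leray--Hopf solutions. The unforced case remains open.
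\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier--Stokes equations in $\R^3\times(0,T)$,
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\pi=f,\qquad \dv u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u_0\in L^2(\R^3)$ is divergence free and the force has the form
\[
f=f_0+\dv F,\qquad f_0\in L^1(0,T;L^2),\quad F\in L^2(0,T;L^2).
\]
We call this class $\F$, and let $\|f\|_\F$ be the infimum of $\|f_0\|_{L^1L^2}+\|F\|_{L^2L^2}$ over all such decompositions. It is the class in which the energy method of Leray \cite{Leray} and Hopf \cite{Hopf} produces weak solutions; see \cite[Chapter V]{Sohr}.

The partial regularity theory of Scheffer \cite{Scheffer} and Caffarelli, Kohn and Nirenberg \cite{CKN} requires in addition a local form of the energy inequality. Its other hypotheses have been weakened considerably. Wolf \cite{Wolf} removed the pressure from the one-scale criterion. After Chae--Wolf \cite{CW} and Kwon \cite{Kwon}, Li, Wang and Zhou \cite{LWZ} showed for $f=0$ that smallness of $\|u\|_{L^pL^q(Q_1)}$ suffices when $1\le 2/p+3/q<2$ and $p\ge2$. Here $Q_r=B_r\times(-r^2,0)$. All of these results assume a local energy inequality.

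We write $\langle f,v\rangle=\int (f_0\cdot v-F:\nabla v)\,dx$.

\begin{Definition}
A \emph{finite energy solution} is a distributional solution of \eqref{NS} with $u\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ and $\pi\in L^{3/2}_{loc}$.

(i) It is a \emph{Leray--Hopf solution} if the function
\[
\G[u](t)=\|u(t)\|_2^2+2\int_0^t\big(\|\nabla u\|_2^2-\langle f,u\rangle\big)\,dt'
\]
satisfies $\G[u](t)\le\G[u](s)$ for $s=0$ and almost every $s>0$, and all $t\ge s$.

(ii) Its \emph{energy defect} (see \cite{DR}) is the distribution
\begin{align*}
D[u](\varphi)={}&\iint\Big(|u|^2(\partial_t\varphi+\Delta\varphi)+(|u|^2+2\pi)\,u\cdot\nabla\varphi-2|\nabla u|^2\varphi\Big)dxdt\\
&+2\int\langle f,\varphi u\rangle\,dt .
\end{align*}
The solution is \emph{suitable} in an open set if $D[u]\ge0$ there.
\end{Definition}

Leray's regularization yields suitable solutions, and so do certain Galerkin schemes \cite{Guermond}. Without information on how a solution was constructed, the following question has remained open (see, for example, \cite{RRS}).

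\medskip
{\it Is every Leray--Hopf solution suitable?}
\medskip

For forces in $\F$ the answer is no.

\begin{Theorem}\label{main}
Let $u_0\in L^2(\R^3)$ be divergence free and let $T,\varepsilon>0$. There are a force with $\|f\|_\F\le\varepsilon$ and a Leray--Hopf solution of \eqref{NS} that is not suitable in any nonempty open subset of $\R^3\times(0,T)$. If $u_0=0$, the solution satisfies the global energy equality between any two times outside a countable set.
\end{Theorem}

In these solutions energy disappears at one point and reappears at another at the same instant. Among atomic defects, the global inequality imposes only the obvious restriction.

\begin{Theorem}\label{atoms}
Let $(x_j,t_j)$ be distinct points of $\R^3\times(0,T)$ and let $m_j\in\R$ satisfy $\sum_j|m_j|^{1/2}<\infty$. There is a finite energy solution with $u_0=0$ such that
\[
D[u]=\sum_jm_j\delta_{(x_j,t_j)},\qquad \|f\|_\F\le2\sum_j|m_j|^{1/2}.
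\]
It is a Leray--Hopf solution if and only if $\sum_{t_j=t}m_j\ge0$ for every $t$.
\end{Theorem}

For a suitable solution, the kinetic energy in $Q_{1/2}$ is small if $u$, $\pi$ and $f$ are small in $Q_1$. Bounds of this kind, such as the Caccioppoli inequality of \cite[Proposition 3.1]{LWZ}, are the first step in proving one-scale criteria. They have no analogue for forced Leray--Hopf solutions.

\begin{Corollary}\label{cacc}
Let $1\le q<2$ and $\varepsilon>0$. There is a Leray--Hopf solution in $\R^3\times(-1,0)$, starting from rest, such that
\[
\|u\|_{L^\infty L^q}+\|u\|_{L^3}+\|\nabla u\|_{L^2}+\|\pi\|_{L^{3/2}}+\|f_0\|_{L^1L^2}+\|F\|_{L^2}\le\varepsilon,
\]
with all norms taken over $Q_1$, while $\|u\|_{L^\infty L^2(Q_{1/2})}\ge1$.
\end{Corollary}

\begin{Remark}
We do not settle the question for $f=0$. Our forces are supercritical, so we also do not decide whether the conclusion of \cite{CKN} holds for all Leray--Hopf solutions with regular forces. What follows from Theorem \ref{main} is that no argument tolerating a small force in $\F$ can derive the local energy inequality from the global one.
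\end{Remark}

\begin{Remark}
Cheskidov and Luo \cite{CL1} constructed failures of the energy balance with rougher forces. Cheskidov, Dai and Palasek \cite{CDP} constructed unforced solutions that receive energy from infinite frequency, but these lie outside the energy class. Cheskidov and Liu \cite{CLiu} obtained such an emission in the energy class for a passive scalar with prescribed drift. The non-unique Leray--Hopf solutions of \cite{ABC} are suitable.
\end{Remark}

The main task is to build a solution that emits a finite amount of energy from a point. Because the force is in $\F$, the nonlinearity must carry this energy through infinitely many scales with summable losses. We use three ingredients.
\begin{enumerate}
\item A thin self-similar sheet solves the inviscid Prandtl equations up to a shear stress that does no net work on any vertical line.
\item A small travelling helical wave makes this stress perpendicular to the shear, so that it does no work at any point.
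\item A stress perpendicular to the shear is produced by waves that borrow energy from the flow and return almost all of it.
\end{enumerate}
The waves in (3) are the classical shear waves of Kelvin and Orr \cite{Orr}; see also \cite{CC}. Cancelling the stress of a slender self-similar flow by pulses that its own shear amplifies is the idea of OpenAI's forced blow-up construction \cite{OpenAI}, as presented by Lei and Ren \cite{LR}. There the pulses are dissipated by viscosity, whereas ours must give their energy back. The wave in (2) is in the spirit of Nash's spirals \cite{Nash}, and the corrector in time used in (3) is standard in convex integration \cite{BV,CL2}.

Section 2 contains the rescaling and the construction of the sheet. The emitting solution is built in Section 3, and the theorems are deduced in Section 4. The letter $C$ denotes constants that may change between occurrences and do not depend on the scale index $n$ below.

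\section{Preliminaries: some technical lemmas}

\subsection{Thin variables}
Write $x=(x_h,x_3)$ and $(\dv M)_i=\partial_jM_{ij}$. Let
\[
\tfrac38<\beta\le\tfrac{19}{50},\qquad\gamma=2-4\beta .
\]
The value of $\beta$ is fixed in Section 3. In Sections 2 and 3 we put $t_n=2^{-n}$, and on the time interval $[t_n,2t_n]$ we use the variables
\[
t=t_ns,\qquad x_h=t_n^\beta X,\qquad x_3=t_n^\gamma Y,\qquad u=t_n^{\beta-1}v .
\]
The aspect ratio and the effective viscosity are
\[
\delta=t_n^{\gamma-\beta}\le t_n^{1/10},\qquad \nu=t_n^{1-2\gamma}=t_n^{8\beta-3}.
\]
Let $\nabla_\delta=(\delta\nabla_X,\partial_Y)$ and $\E(v)=\partial_sv+\delta^{-1}v\cdot\nabla_\delta v$. Suppose that
\begin{equation}\label{thin}
\E(v)+\nabla_\delta p=e+\dv_\delta R,\qquad\dv_\delta v=0,\qquad 1\le s\le2 .
\end{equation}
Then $u$, $\pi=t_n^{2\beta-2}\delta p$, $f_0=t_n^{\beta-2}e$ and $F=t_n^{2\beta-2}\delta R$ satisfy
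\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla\pi=f_0+\dv F,\qquad\dv u=0 .
\end{equation}
Since $dx=t_n^{2-2\beta}dXdY$, we have on the corresponding time intervals
\begin{equation}\label{norms}
\begin{gathered}
\|u(t)\|_2=\|v(s)\|_2,\qquad \|\nabla u\|_{L^2L^2}=\nu^{1/2}\|\nabla_\delta v\|_{L^2L^2},\\
\|f_0\|_{L^1L^2}=\|e\|_{L^1L^2},\qquad\|F\|_{L^2L^2}=\nu^{-1/2}\|R\|_{L^2L^2},\\
\iint|\pi|^{3/2}dxdt=t_n^\beta\iint|\delta p|^{3/2}dXdYds .
\end{gathered}
\end{equation}

For an $\R^2$-valued potential $\Psi$ that vanishes for large negative $Y$, set
\[
U=\partial_Y\Psi,\qquad W=-\dv_X\Psi,\qquad v[\Psi]=(U,\delta W).
\]
Then $\dv_\delta v[\Psi]=0$ and
\begin{equation}\label{layer}
\E(v[\Psi])=\big(\PP(U),\ \delta(\partial_s+U\cdot\nabla_X+W\partial_Y)W\big),
\end{equation}
where $\PP(U)=\partial_sU+U\cdot\nabla_XU+W\partial_YU$ is the inviscid Prandtl operator.

\subsection{A self-similar sheet}
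For $z\in\R^2$ let
\[
\mathcal M(z)=(z,\ z\otimes z,\ |z|^2z)\in\R^2\times{\rm Sym}_2\times\R^2=\R^7 .
\]

\begin{Lemma}\label{moments}
Let $M$ be a smooth map from the closed unit disc to $\R^7$ whose middle component is positive definite. There are a smooth curve $\Gamma:[0,1]\to\R^2$ and a smooth function $\omega(X,\sigma)>0$ such that
\[
\int_0^1\mathcal M(\Gamma(\sigma))\,\omega(X,\sigma)\,d\sigma=M(X),\qquad |X|\le1 .
\]
The curve does not vanish on $(0,1)$. It equals $(e^{-1/\sigma},0)$ near $\sigma=0$ and $(e^{-1/(1-\sigma)},0)$ near $\sigma=1$.
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the convex cone generated by the $\mathcal M(z)$ with $z\ne0$. For a unit vector $z$, we have $\lambda^{-1}\mathcal M(\lambda z)\to(z,0,0)$ as $\lambda\to0$ and $\lambda^{-3}\mathcal M(\lambda z)\to(0,0,z)$ as $\lambda\to\infty$. Also $\mathcal M(z)+\mathcal M(-z)=(0,2z\otimes z,0)$. So $\overline{\mathcal C}$ contains every point with nonnegative middle component. A convex set has the same interior as its closure, hence each $M(X)$ is interior to $\mathcal C$.

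By compactness, finitely many $\mathcal M(z_i)$ generate a cone $\mathcal C'$ with all the $M(X)$ in its interior. Choose $\Gamma$ as in the statement and passing through all the $z_i$. The integrals $\int_0^1\mathcal M(\Gamma)\omega\,d\sigma$ with smooth $\omega(\sigma)>0$ form a convex set whose closure contains $\mathcal C'$. This set therefore contains the interior of $\mathcal C'$.

Given $X_0$, choose eight such integrals that span a simplex with $M(X_0)$ in its interior. Barycentric coordinates give a smooth choice of $\omega(X,\cdot)$ near $X_0$. A partition of unity in $X$ joins the local choices.
\end{proof}

From now on $h=h(X,s)=1-s^{-2\beta}|X|^2$.

\begin{Lemma}\label{sheet}
There are smooth functions $U,\Sigma$ with values in $\R^2$ and $J$ with values in $\R$, defined for $s>0$, $h>0$, $Y\in\R$, with the following properties.

(i) $U(X,Y,s)=s^{\beta-1}U(s^{-\beta}X,s^{-\gamma}Y,1)$, and $\|U(s)\|_2^2=m_*$ is a positive constant.

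(ii) $\PP(U)=-\partial_Y\Sigma$, $\ \partial_YJ=\Sigma\cdot\partial_YU$ and $J\ge0$.

(iii) For $1\le s\le2$ the three functions vanish unless $0\le Y\le C_0h^2$, and
\[
|\nabla_{X,s}^j\partial_Y^l(U,\Sigma,J)|\le C_{j,l}\,h^{-j-2l}.
\]
\end{Lemma}

\begin{proof}
We work at $s=1$ and extend by self-similarity. The function $P=6\beta|X|^2+(1-2\beta)h$ is positive on the closed disc. Apply Lemma \ref{moments} to $M=(6X,\,P\,{\rm Id},\,2\beta PX)$. Define
\[
U^0(X,Y)=\Gamma(\sigma)\quad\text{when}\quad Y=h^2\int_0^\sigma\omega(X,\sigma')\,d\sigma',\quad0\le\sigma\le1,
\]
and $U^0=0$ for other $Y$. This is a smooth function of $(X,Y/h^2)$ up to $|X|=1$, and
\[
\int U^0dY=m:=6h^2X,\quad\int U^0\otimes U^0dY=h^2P\,{\rm Id},\quad\int|U^0|^2U^0dY=2\beta h^2PX .
\]
Writing $\PP$ in conservative form, we find
\begin{align*}
\int\PP(U^0)\,dY&=(1-3\beta)m-\beta X\cdot\nabla m+\nabla(h^2P)=0,\\
\int U^0\cdot\PP(U^0)\,dY&=-\beta\dv(h^2PX)+\dv(\beta h^2PX)=0 .
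\end{align*}
The first line uses
\[
X\cdot\nabla m=(6h^2-24h|X|^2)X,\qquad \nabla(h^2P)=\big((24\beta-6)h^2-24\beta h|X|^2\big)X .
\]
Hence both of the functions
\[
\Sigma^0=-\int_{-\infty}^Y\PP(U^0)\,dY',\qquad J^0=\int_{-\infty}^Y\Sigma^0\cdot\partial_YU^0\,dY'
\]
vanish above and below the sheet.

In the sheet we have $|\nabla_X\sigma|\le C/h$, $|\partial_Y\sigma|\le C/h^2$ and $|W^0|\le Ch$. Therefore
\[
|\PP(U^0)|\,dY\le Ch\,(|\Gamma|+|\Gamma'|)\,d\sigma .
\]
Near each end of $[0,1]$ the curve moves monotonically on a ray, and away from the ends $|\Gamma|$ is bounded below. Integrating from the nearer end gives
\begin{equation}\label{J0}
|\Sigma^0|\le Ch|U^0|,\qquad|J^0|\le Ch|U^0|^2 .
\end{equation}

To obtain the sign of $J$ we let the sheet drift through the fluid. Put $H=s^\gamma h^2$ and $U(X,Y,s)=U^0(X,Y-\Lambda H,s)$, with a constant $\Lambda>0$. Then $W=W^0+\Lambda U^0\cdot\nabla_XH$, and
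\[
\PP(U)=\PP(U^0)-\Lambda\,\partial_sH\,\partial_YU^0 ,
\]
where the right sides are evaluated at $Y-\Lambda H$. This is Prandtl's transposition identity. Thus the two equations in (ii) hold with
\[
\Sigma=\Sigma^0+\Lambda\,\partial_sH\,U^0,\qquad J=J^0+\tfrac12\Lambda\,\partial_sH\,|U^0|^2 .
\]
At $s=1$ we have $\partial_sH=h(\gamma h+4\beta|X|^2)\ge\gamma h$. By \eqref{J0}, $J\ge0$ for large $\Lambda$.

At $s=1$, the functions $U$, $\Sigma/h$ and $J/h$ are smooth in $(X,Y/h^2)$ up to $|X|=1$, which gives (iii). The $L^2$ norm is constant because $2(\beta-1)+2\beta+\gamma=0$.
\end{proof}

\section{Emission of energy from a point}

\begin{Proposition}\label{emit}
There are $\beta,t_*,m_*>0$ and a smooth solution $(u,\pi,f_0,F)$ of \eqref{euler} in $\R^3\times(0,t_*]$, vanishing for $|x|\ge Ct^\beta$, such that
\[
\lim_{t\to0}\|u(t)\|_2^2=m_*,\qquad \nabla u,\,F\in L^2L^2,\qquad f_0\in L^1L^2,\qquad\pi\in L^{3/2}L^{3/2}.
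\]
\end{Proposition}

Since $\nabla u\in L^2L^2$, the same $u$ solves the Navier--Stokes equations with $F$ replaced by $F-\nabla u$.

\subsection{Parameters}
We choose a large number $A_0$ in Step II and then a small $\kappa\in(0,1)$ in Step III. They determine $\beta$ through $8\beta-3=(4A_0+1)\kappa$. On $[t_n,2t_n]$, with $n$ large, put
\[
\rho=t_n^\kappa,\qquad\alpha=\rho^{A_0},\qquad\text{so that}\qquad\nu=\alpha^4\rho .
\]
We write $O_\rho(\alpha^j)$ for a quantity bounded by $C\rho^{-C}\alpha^j$, and $O_*(\delta^j)$ for one bounded by $C\alpha^{-C}\delta^j$. The \emph{exponents} in these bounds are absolute: they do not depend on $A_0$, $\kappa$ or $n$. Only finitely many such bounds occur.

Fix smooth functions $\zeta,\chi:\R\to[0,1]$. The function $\zeta$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The function $\chi$ is even, equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. Let $\mathcal B=\{|X|\le4,\ |Y|\le C_0+3\}$.

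\subsection{Proof of Proposition \ref{emit}}
\mbox{}

{\bf Step I: \underline{Cutting off the sheet}.}
In the original variables, for small $t$, define
\begin{gather*}
\Psi^\flat=\chi(x_3/t^\beta)\,\zeta\big(h(x_h,t)/t^\kappa\big)\int_{-\infty}^{x_3}U(x_h,y,t)\,dy,\\
u^\flat=(\partial_3\Psi^\flat,-\dv_h\Psi^\flat).
\end{gather*}
This field is smooth and divergence free, and it is supported in $|x|\le Ct^\beta$. By self-similarity, in the thin variables it equals
\[
v_0=v\big[\chi(\delta Ys^{-\beta})\Psi_0\big],\qquad\Psi_0=\zeta\Big(\frac h{\rho s^\kappa}\Big)\int_{-\infty}^YU\,dY' .
\]
In $\mathcal B$ we have $v_0=v[\Psi_0]=(U_0,\delta W_0)$. Outside $\mathcal B$ the fields $v_0$, $\nabla_\delta v_0$ and $\E(v_0)$ are $O_*(\delta)$, and they are supported in $\{|X|\le2,\ |Y|\le2/\delta\}$. Their $L^2$ norms outside $\mathcal B$ are therefore $O_*(\delta^{1/2})$. All later changes are made inside $\mathcal B$.

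Let $0\le\eta_0(s)\le1$ be a cutoff that equals $1$ on $[1+4\rho,2-4\rho]$ and is supported in $(1+3\rho,2-3\rho)$. Put
\[
(\Sigma_0,J_0)=\eta_0(s)\,\zeta\big(h/(4\rho)\big)\,(\Sigma,J).
\]
Since $U_0=U$ where $h\ge4\rho$, we have
\begin{equation}\label{flux}
\partial_YJ_0=\Sigma_0\cdot\partial_YU_0,\qquad0\le J_0\le C .
\end{equation}
By Lemma \ref{sheet}, $|W_0|\le Ch$ and $|\PP(U_0)|+|\partial_Y\Sigma_0|\le C/h$. The last two functions are supported in a layer of thickness $C_0h^2$, and their sum vanishes where $h\ge8\rho$ and $\eta_0=1$. Hence
\begin{equation}\label{base}
\|\PP(U_0)+\partial_Y\Sigma_0\|_{L^1L^2}+\|U_0-U\|_{L^\infty L^2}\le C\rho^{1/2}.
\end{equation}
Each derivative of $U_0,W_0,\Sigma_0,J_0$ is $O_\rho(1)$.

\medskip
{\bf Step II: \underline{Making the stress perpendicular to the shear}.}
We identify $\R^2$ with $\mathbb C$, so that $z^\perp=iz$ and $z\cdot z'={\rm Re}(\bar zz')$. We write $U_0'=\partial_YU_0$.

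Choose cutoffs $0\le\eta_1,\eta_2\le1$, supported in $\mathcal B\times(1+\rho,2-\rho)$, with derivatives $O_\rho(1)$ and $|\partial_Y\eta_1|\le C$. We require $\eta_1=1$ near the supports of $\Sigma_0$ and $J_0$, and $\eta_2=1$ near the support of $\eta_1$. Let
\[
a=(J_0+\rho^2\eta_1^2)^{1/2}.
\]
Near those supports $a\ge\rho$, and off them $a=\rho\eta_1$. So $a$ is smooth and bounded, and its derivatives are $O_\rho(1)$. Quotients by $a$ below always contain the factor $\Sigma_0$, and are extended by zero. By \eqref{flux},
\begin{equation}\label{aY}
2\partial_Ya-\frac{\Sigma_0\cdot U_0'}a=2\rho\,\partial_Y\eta_1 .
\end{equation}

Let $\xi$ be a $2\pi$-periodic variable, and let $\langle\cdot\rangle$ denote the mean in $\xi$. Define
\begin{gather*}
\theta=\frac2a{\rm Re}(i\Sigma_0e^{-i\xi}),\qquad\vartheta=\xi+\alpha\theta,\qquad Z=ae^{i\vartheta},\\
Z_1=\frac{i\Sigma_0U_0'}{2a},\qquad z=Z-\langle Z\rangle+\alpha^3Z_1e^{-i\xi}.
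\end{gather*}
Then
\begin{equation}\label{theta}
\theta_\xi=\frac{\Sigma_0e^{-i\xi}+\overline{\Sigma_0}e^{i\xi}}a,\qquad\langle Z\rangle=-\alpha\Sigma_0+O_\rho(\alpha^2),
\end{equation}
and the last expansion can be differentiated in $Y$.

Let $\mathcal Z$ be the primitive of $z$ in $\xi$ with mean zero. We now substitute
\[
\xi=\alpha^{-3}Y+\alpha^{-5}s .
\]
Subscripts denote partial derivatives taken before this substitution. Put
\[
\Psi_1=\alpha^4\mathcal Z,\qquad V=\partial_Y\Psi_1,\qquad U_1=U_0+V,\qquad v_1=v_0+v[\Psi_1].
\]
We have $V=\alpha z+O_\rho(\alpha^4)$ and $\partial_YV=\alpha^{-2}z_\xi+2\alpha z_Y+O_\rho(\alpha^4)$. Thus
\begin{equation}\label{shear}
\partial_YU_1=i\alpha^{-2}\vartheta_\xi Z+U_0'-i\alpha Z_1e^{-i\xi}+2\alpha a_Ye^{i\xi}+O_\rho(\alpha^2).
\end{equation}
The variable $\xi$ does not depend on $X$. Hence $\nabla_XV=O_\rho(\alpha)$ and $\dv_X\Psi_1=O_\rho(\alpha^4)$, and so
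\begin{equation}\label{PU1}
\PP(U_1)=\PP(U_0)+\partial_Y(\partial_s\Psi_1+W_0V)+O_\rho(\alpha).
\end{equation}
With $c=1+\alpha^2W_0$,
\begin{equation}\label{wave}
\partial_s\Psi_1+W_0V=\frac c\alpha\big(Z-\langle Z\rangle\big)+\alpha^2Z_1e^{-i\xi}+O_\rho(\alpha^4).
\end{equation}

We define a stress perpendicular to the shear by
\[
\T=g\,(\partial_YU_1)^\perp,\qquad g=\eta_2^2\Big(\frac{\alpha c}{\vartheta_\xi}+\alpha^4g_2\Big),\qquad g_2=\frac{{\rm Im}(\overline{\Sigma_0}U_0')}{a^2}.
\]
Use \eqref{shear} and the expansion $c/\vartheta_\xi=1-\alpha\theta_\xi+O_\rho(\alpha^2)$. Since $a$ vanishes where $\eta_2\ne1$, this gives
\[
\T=-\frac c\alpha Z+i\alpha\eta_2^2U_0'+\alpha^2\big(Z_1e^{-i\xi}-i\theta_\xi U_0'+(2ia_Y-ag_2)e^{i\xi}\big)+O_\rho(\alpha^3).
\]
The terms that do not oscillate are collected in
\[
M_0=-\Sigma_0-\frac c\alpha\langle Z\rangle+i\alpha\eta_2^2U_0' .
\]
By \eqref{theta}, $\partial_YM_0=O_\rho(\alpha)$. Set $R_1=\partial_s\Psi_1+W_0V+\T-\Sigma_0-M_0$. Then \eqref{wave}, \eqref{theta} and \eqref{aY} yield
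\begin{align*}
R_1={}&\alpha^2e^{-i\xi}\Big(2Z_1-\frac{i\Sigma_0U_0'}a\Big)+\alpha^2e^{i\xi}\Big(2ia_Y-ag_2-\frac{i\overline{\Sigma_0}U_0'}a\Big)+O_\rho(\alpha^3)\\
={}&2i\alpha^2\rho\,\partial_Y\eta_1\,e^{i\xi}+O_\rho(\alpha^3).
\end{align*}
Moreover, by \eqref{PU1},
\[
\PP(U_1)+\partial_Y\T=\big(\PP(U_0)+\partial_Y\Sigma_0\big)+\partial_YR_1+O_\rho(\alpha).
\]

Now fix $A_0\ge1$ so large that each quantity $O_\rho(\alpha)$ above is at most $\rho$ for large $n$. Then $0\le g\le1$, and $\sqrt g$ is smooth. Furthermore,
\begin{equation}\label{twist}
|\partial_YU_1|\le C\alpha^{-2},\qquad|R_1|\le C\alpha^2\rho,\qquad|V|\le C\alpha .
\end{equation}
By \eqref{layer} the vertical component of $\E(v_1)$ is $O_*(\delta)$. Together with \eqref{base}, this gives
\begin{equation}\label{step2}
\begin{gathered}
\E(v_1)+(\partial_Y\T,0)=e_1+(\partial_YR_1,0),\\
\|e_1\|_{L^1L^2}\le C\rho^{1/2}+O_*(\delta^{1/2}).
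\end{gathered}
\end{equation}

\medskip
{\bf Step III: \underline{Producing the stress by shear waves}.}
It remains to generate the term $(\partial_Y\T,0)$ from the nonlinearity. Put
\[
G=\alpha^{-12},\qquad N=\lceil G^3\rceil,\qquad K=(\delta G^3)^{-1/2}.
\]
We will choose $\kappa$ so small that $\beta\le19/50$ and that each quantity $O_*(\delta^{1/2})$ in the proof is at most $\nu\rho$ for large $n$. This is possible, because $\delta\le t_n^{1/10}$, $\alpha=t_n^{\kappa A_0}$, and the exponents do not depend on $\kappa$. We call an error \emph{negligible} if it has the form $e+\dv_\delta R$, with $e,R=O_*(\delta^{1/2})$ smooth and supported in $\mathcal B\times(1,2)$.

\smallskip
{\it The pulses.} Let $b_1,\dots,b_N$ be equally spaced horizontal unit vectors, and let $b_0=(0,0,1)$. Choose $\psi_\ell\in C^\infty(\R^2)$, $1\le\ell\le N$, with derivatives $O_*(1)$, such that
\begin{gather*}
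\sum_\ell\psi_\ell^2\le1,\qquad \sum_\ell\psi_\ell^2(\Theta)=1\quad\text{for }|\Theta|\ge2G^{-3},\\
|\Theta|\ge G^{-3}\quad\text{and}\quad\big|\Theta/|\Theta|-b_\ell\big|\le C/N\quad\text{on the support of }\psi_\ell .
\end{gather*}
Divide $[1,2]$ into \emph{periods} of equal length $\Delta\in[\delta G^8,2\delta G^8]$, and divide each period into $N$ equal slots. In a given period, let $U^*$ and $g^*$ be the values of $U_1$ and $g$ at its left endpoint, and let $\Theta=\partial_YU^*$. In the $\ell$-th slot, with midpoint $s_\ell$, define
\begin{gather*}
\tau=\frac{s-s_\ell}\delta,\qquad S=b_\ell\cdot\Theta,\qquad r=S\tau,\qquad\phi=\frac{b_\ell\cdot X}\delta-\tau\,b_\ell\cdot U^*,\\
A=\Big(\frac{2G\Delta g^*}{c_G}\Big)^{1/2}S\,\psi_\ell(\Theta),\qquad c_G=\int_\R\frac{\chi(r/G)^2}{1+r^2}\,dr,\\
B=A\,\chi(r/G)\Big(\frac{rb_\ell+b_0}{1+r^2}+\frac{b_\ell^\perp}G\Big).
\end{gather*}
On the support of $B$ we have $S\ge|\Theta|/2\ge G^{-3}/2$, and hence $|\tau|\le2G^4$. So $B$ is supported inside its slot, and different pulses do not interact. The amplitude $B$ and its derivatives in $(X,Y,\tau)$ are $O_*(\delta^{1/2})$. Also
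\[
k:=\nabla_\delta\phi=b_\ell-rb_0+O_*(\delta),\qquad B\cdot k=O_*(\delta^{3/2}).
\]
The pulse is the divergence free field
\[
w=\frac1K\nabla_\delta\times\Big(\frac{B\times k}{|k|^2}\sin K\phi\Big)=\big(B+O_*(\delta^{3/2})\big)\cos K\phi+O_*(\delta)\sin K\phi .
\]
We also write $w$ for the sum of all the pulses.

Bounds for the coefficients of $\cos mK\phi$ and $\sin mK\phi$, $m\in\{1,2\}$, are understood to include their derivatives in $(X,Y,\tau)$. For a vector coefficient $d$,
\begin{equation}\label{osc}
d\cos mK\phi=\dv_\delta\Big(\frac{d\otimes k}{mK|k|^2}\sin mK\phi\Big)-\frac{\sin mK\phi}{mK}\dv_\delta\frac{d\otimes k}{|k|^2},
\end{equation}
and similarly for the sine. Since $K^{-1}=O_*(\delta^{1/2})$, \emph{every oscillating term with coefficient $O_*(1)$ is negligible}. Below, $\simeq$ means equality up to negligible errors.

\smallskip
{\bf \underline{Estimate of the linear terms}.} In $\mathcal B$ write $v_1=(U_1,\delta W_1)$. We have $|U_1-U^*|=O_*(\delta)$ within a period. Therefore
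\[
(\partial_s+U_1\cdot\nabla_X+W_1\partial_Y)\phi=O_*(1),\qquad\partial_Yv_1=(\Theta,0)+O_*(\delta).
\]
Since $KB=O_*(1)$, it follows that
\[
\partial_sw+\delta^{-1}(v_1\cdot\nabla_\delta w+w\cdot\nabla_\delta v_1)\simeq\delta^{-1}(\partial_\tau B+B_3\Theta)\cos K\phi .
\]
A direct computation gives $\partial_\tau B+B_3\Theta=\varpi\,(b_\ell-rb_0)+d$, where
\begin{gather*}
\varpi=\frac{2AS\chi(r/G)}{(1+r^2)^2},\\
d=\frac{AS}G\chi'(r/G)\Big(\frac{rb_\ell+b_0}{1+r^2}+\frac{b_\ell^\perp}G\Big)+A\chi(r/G)\frac{\Theta-Sb_\ell}{1+r^2}.
\end{gather*}
The first part is a pressure. We apply \eqref{osc} to the second part and obtain
\begin{equation}\label{linear}
\partial_sw+\delta^{-1}(v_1\cdot\nabla_\delta w+w\cdot\nabla_\delta v_1)\simeq\nabla_\delta\Big(\frac{\varpi\sin K\phi}{\delta K}\Big)+\dv_\delta R_2,
\end{equation}
with $R_2=(\delta K|k|^2)^{-1}d\otimes k\,\sin K\phi$. The vector $d$ vanishes for $|r|\ge G$, and
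\[
|d|\le CAS\big(G^{-2}1_{\{|r|\ge G/2\}}+G^{-3}(1+r^2)^{-1}\big).
\]
Use $ds=\delta\,dr/S$, $|k|^2\approx1+r^2$ and $\delta K^2=G^{-3}$. For a single pulse and fixed $(X,Y)$ we get
\begin{gather*}
\int|R_2|^2ds\le\frac{CA^2S}{\delta K^2G^5}=\frac{CA^2S}{G^2},\\
\int K^2|B|^2|k|^2ds\le\frac{C\delta K^2A^2G}S=\frac{CA^2}{SG^2}.
\end{gather*}
Now $A^2\le CG\Delta S^2\psi_\ell^2$ and $S\le C\alpha^{-2}$, and there are $1/\Delta$ periods. Summing over the pulses,
\begin{equation}\label{cost}
\|R_2\|_{L^2L^2}^2\le CG^{-1}\alpha^{-6}=C\alpha^6,\qquad\|\nabla_\delta w\|_{L^2L^2}^2\le C .
\end{equation}

\smallskip
{\bf \underline{Estimate of the quadratic term}.} We have
\[
w\otimes w=\tfrac12B\otimes B\,(1+\cos2K\phi)+O_*(\delta^{3/2}).
\]
After applying $\delta^{-1}\dv_\delta$, the last term is negligible. The second harmonic then has coefficient $O_*(1)$, because $B\cdot k=O_*(\delta^{3/2})$, and so it is negligible too. Writing $B=(B_h,B_3)$, we find
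\begin{equation}\label{quad}
\delta^{-1}\dv_\delta(w\otimes w)\simeq(\partial_Y\T_w,0)+\nabla_\delta\frac{B_3^2}{2\delta},\qquad\T_w=\frac{B_3B_h}{2\delta}.
\end{equation}
The $b_\ell$-component of $B_3B_h$ is odd in $r$. Hence one pulse contributes
\[
\int\T_w\,ds=\frac{A^2c_G}{2SG}\,b_\ell^\perp=\Delta\,g^*\psi_\ell^2(\Theta)\,Sb_\ell^\perp .
\]
Denote the average over a period by a bar. Since $|Sb_\ell-\Theta|\le C|\Theta|/N$ on the support of $\psi_\ell$, and $\T=g^*\Theta^\perp+O_*(\delta)$ in the period,
\begin{equation}\label{mean}
|\overline{\T_w}-\overline\T|\le C\alpha^{-2}G^{-3}+O_*(\delta).
\end{equation}

\smallskip
{\bf \underline{The corrector in time}.} Fix $\varsigma\in C_c^\infty(0,1)$ with integral $1$. In the period that starts at $s_0$, set
\[
R_3=\varsigma\Big(\frac{s-s_0}\Delta\Big)(\overline{\T_w}-\overline\T).
\]
Then $\T+R_3-\T_w$ has mean zero over every period. Define
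\[
\Psi_2=\int_1^s(\T+R_3-\T_w)\,ds',\qquad w_2=v[\Psi_2].
\]
The potential $\Psi_2$ is smooth and vanishes at the ends of the periods. So $\Psi_2$ and its derivatives in $(X,Y)$ are $O_*(\delta)$. Consequently
\begin{equation}\label{temporal}
\partial_sw_2\simeq\big(\partial_Y(\T+R_3-\T_w),0\big).
\end{equation}
Writing $w_2=(U_2,\delta W_2)$, we have $\delta^{-1}w_2\cdot\nabla_\delta=U_2\cdot\nabla_X+W_2\partial_Y$. The interactions of $w_2$ with $v_1$ and with itself are therefore $O_*(\delta)$. Its interaction with $w$ is $\dv_\delta$ of $\delta^{-1}(w\otimes w_2+w_2\otimes w)=O_*(\delta^{1/2})$. All of these terms are negligible.

\medskip
{\bf Step IV: \underline{Summing over the scales}.}
Put
\[
v=v_1+w+w_2,\qquad p=-\sum_{\rm pulses}\Big(\frac{\varpi\sin K\phi}{\delta K}+\frac{B_3^2}{2\delta}\Big)=O_*(1).
\]
Adding \eqref{step2}, \eqref{linear}, \eqref{quad} and \eqref{temporal} gives
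\[
\E(v)+\nabla_\delta p\simeq e_1+\big(\partial_Y(R_1+R_3),0\big)+\dv_\delta R_2 .
\]
This is an equation of the form \eqref{thin}. By \eqref{twist}, \eqref{cost} and \eqref{mean}, its stress satisfies $\|R\|_{L^2L^2}\le C\alpha^2\rho$, and $\|\nabla_\delta v\|_{L^2L^2}\le C\alpha^{-2}$. Since $\nu=\alpha^4\rho$, we conclude with \eqref{base} and \eqref{step2} that
\begin{equation}\label{final}
\begin{gathered}
\|e\|_{L^1L^2}+\nu^{-1/2}\|R\|_{L^2L^2}+\nu^{1/2}\|\nabla_\delta v\|_{L^2L^2}\le C\rho^{1/2},\\
\|v-(U,0)\|_{L^\infty L^2}\le C\rho^{1/2},\qquad|\delta p|\le1_{\mathcal B}.
\end{gathered}
\end{equation}

Because $\Delta\ll\rho$, near $s=1$ and $s=2$ we have $v=v_0$, $p=0$ and $R=0$. The solutions constructed on the intervals $[t_n,2t_n]$, $n\ge n_0$, thus agree with $u^\flat$ near the endpoints. They join to form a smooth solution of \eqref{euler} on $(0,t_*]$, where $t_*=2t_{n_0}$. It vanishes for $|x|\ge Ct^\beta$, since $\gamma>\beta$.

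Finally, $\rho^{1/2}=2^{-n\kappa/2}$ is summable in $n$. So \eqref{norms} and \eqref{final} give the stated integrability, and $\|u(t)\|_2^2\to\|U\|_2^2=m_*$. The proof is complete. \qed

\section{Proof of Theorems \ref{main} and \ref{atoms}}

\subsection{One atom}

\begin{Lemma}\label{one}
Let $m\ne0$ and $\sigma>0$, and let $O$ be a neighborhood of a point $(x_0,t_0)$. There is a distributional solution $(w,\pi,f_0,F)$ of the Navier--Stokes equations, compactly supported in $O$ and smooth away from $(x_0,t_0)$, with the following properties.

(i) If $m<0$, then $w=0$ for $t\le t_0$, and $|w(t)|^2dx\to|m|\delta_{x_0}$ as $t\downarrow t_0$.

(ii) If $m>0$, then $w=0$ for $t\ge t_0$, and $|w(t)|^2dx\to m\delta_{x_0}$ as $t\uparrow t_0$.

(iii) $w\in C_wL^2$, and
\begin{gather*}
\|w\|_{L^\infty L^2}\le|m|^{1/2}+\sigma,\qquad\|f_0\|_{L^1L^2}\le|m|^{1/2}+\sigma,\\
\|w\|_{L^2H^1}+\|F\|_{L^2L^2}+\|\pi\|_{L^{3/2}}\le\sigma .
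\end{gather*}
\end{Lemma}

\begin{proof}
Translate so that $(x_0,t_0)=(0,0)$, and suppose first that $m<0$. Take the solution of Proposition \ref{emit} and replace $F$ by $F-\nabla u$. The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ divides $m_*$ by $\lambda$, so we may assume $m_*=|m|$.

The support of $u(t)$ shrinks to the origin, and hence $u(t)\rightharpoonup0$ in $L^2$ as $t\downarrow0$. The extension by zero to $t\le0$ is therefore a weakly continuous distributional solution. On $(0,t')$, the norms $\|u\|_{L^2H^1}$, $\|f_0\|_{L^1L^2}$, $\|F\|_{L^2L^2}$ and $\|\pi\|_{L^{3/2}}$ tend to zero with $t'$.

Fix a small $t'$. Let $\eta(t)$ decrease smoothly from $1$ to $0$ on a very short interval ending at $t'$. Then $w=\eta u$ solves the equations with pressure $\eta\pi$ and force
\[
\eta f_0+\eta'u+(\eta^2-\eta)\,u\cdot\nabla u+\dv(\eta F).
\]
Here $\|\eta'u\|_{L^1L^2}\le\|u\|_{L^\infty(0,t';L^2)}$. The third term is as small as we like in $L^1L^2$, because $u$ is smooth near $t=t'$. This proves the lemma for $m<0$.

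For $m>0$, use $-u(x,-t)$. It solves \eqref{euler} with the pressure and the force evaluated at $-t$, and the same argument applies.
\end{proof}

\subsection{Inserting atoms into a given solution}
Let $(\bar u,\bar\pi)$ be Leray's solution of \eqref{NS} with $f=0$. It is a Leray--Hopf solution, and it is smooth in $\R^3\times\mathcal R$ for an open set $\mathcal R\subset(0,T)$ of full measure \cite{Leray}. If $u_0=0$, then $\bar u=0$ and we take $\mathcal R=(0,T)$.

\begin{Proposition}\label{insert}
Let $(x_j,t_j)$ be distinct points of $\R^3\times\mathcal R$, and let $\sum_j|m_j|^{1/2}<\infty$. There is a finite energy solution with datum $u_0$ such that $\|f\|_\F\le2\sum_j|m_j|^{1/2}$ and
\begin{gather}
D[u]=D[\bar u]+\sum_jm_j\delta_{(x_j,t_j)},\label{Dsum}\\
\G[u](t)=\G[\bar u](t)-\sum_{t_j<t}m_j-\sum_{t_j=t}\max(m_j,0).\label{Gsum}
\end{gather}
\end{Proposition}

\begin{proof}
We may assume that every $m_j\ne0$. Start from $u^0=\bar u$. Suppose that $u^{j-1}$, its pressure and its force are smooth in $\R^3\times\mathcal R$ away from the first $j-1$ points. Choose a cylinder $O_j$ about $(x_j,t_j)$ whose closure lies in this smooth region. Take $w_j$ from Lemma \ref{one} with $m=m_j$, $O=O_j$ and $\sigma=\sigma_j$.

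Set $u^j=u^{j-1}+w_j$. The pressure is the sum of the two pressures. The force is the sum of the two forces and of
\[
\dv(u^{j-1}\otimes w_j+w_j\otimes u^{j-1}).
\]
The $\F$-norm of this term is at most $2\sigma_j\sup_{O_j}|u^{j-1}|$. We choose $\sigma_j\le\min(2^{-j},|m_j|^{1/2})$ so small that the force changes by at most $2|m_j|^{1/2}$ in $\F$.

The two solutions agree outside a compact subset of $O_j$. In $O_j\setminus\{(x_j,t_j)\}$ both are smooth, and so both satisfy the local energy identity pointwise. Moreover,
\[
|u^j|^2-|u^{j-1}|^2=|w_j|^2+2u^{j-1}\cdot w_j .
\]
As $t\to t_j$, the last term tends to zero in $L^1(\R^3)$. The term $|w_j|^2$ vanishes on one side of $t_j$ and tends to $|m_j|\delta_{x_j}$ on the other.

Subtract the two energy identities, multiply by a test function and integrate over $|t-t_j|>t'$. All the integrands are integrable up to $t=t_j$. Letting $t'\to0$ gives
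\[
D[u^j]-D[u^{j-1}]=m_j\delta_{(x_j,t_j)} .
\]
Integrating the difference in $x$ only shows that $\G[u^j]-\G[u^{j-1}]$ equals $0$ for $t<t_j$ and $-m_j$ for $t>t_j$. Since $w_j(t_j)=0$, its value at $t=t_j$ is $-\max(m_j,0)$.

By Lemma \ref{one}, the velocities converge in $L^2$ uniformly in $t$, and in $L^2H^1$. They therefore also converge in $L^3(\R^3\times(0,T))$. The pressures converge in $L^{3/2}_{loc}$ and the forces converge in $\F$. Hence the equations, $D$ and $\G$ all pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{atoms}}
Apply Proposition \ref{insert} with $\bar u=0$. If $\sum_{t_j=t}m_j\ge0$ for every $t$, then \eqref{Gsum} gives $\G[u](t)\le\G[u](s)$ whenever $s\notin\{t_j\}$ and $t\ge s$. If this sum is negative for some $t$, then $\G[u]$ jumps upward across $t$, and $u$ is not a Leray--Hopf solution. \qed

\subsection{Proof of Theorem \ref{main}}
Choose a dense sequence $(x_j,t_j)$ in $\R^3\times\mathcal R$ with distinct times $t_j$. Choose $\mu_j>0$ with $4\sum_j\mu_j^{1/2}\le\varepsilon$. Apply Proposition \ref{insert} with mass $-\mu_j$ at $(x_j,t_j)$ and mass $\mu_j$ at $(x_j+(1,0,0),t_j)$. Then $\|f\|_\F\le\varepsilon$.

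By \eqref{Gsum}, $\G[u]\le\G[\bar u]$, with equality except at the times $t_j$. So $u$ is a Leray--Hopf solution. If $u_0=0$, then $\G[u]=0$ outside $\{t_j\}$.

In $\R^3\times\mathcal R$ we have $D[\bar u]=0$. By \eqref{Dsum}, $D[u]$ is a finite measure there, with a negative atom at each $(x_j,t_j)$. Every nonempty open subset of $\R^3\times(0,T)$ contains one of these points, so $u$ is not suitable in it. \qed

\subsection{Proof of Corollary \ref{cacc}}
Take the emitting solution in the proof of Lemma \ref{one}, with $m=-2$ and without the cutoff $\eta$. Start it at $(0,-t')$ and let it run until time $0$. Add the solution of Lemma \ref{one} with $m=2$ at the point $((3,0,0),-t')$, supported outside $B_2\times\R$ and in $t>-1$.

For small $t'$ the supports are disjoint. The sum is then a solution with $\G=0$ except at $t=-t'$, where $\G=-2$. It is therefore a Leray--Hopf solution.

Only the first summand meets $Q_1$. Its kinetic energy in $B_{1/2}$ exceeds $1$ for $-t'<t<0$. As $t'\to0$, the norms of $\nabla u$, $\pi$, $f_0$ and $F$ in the statement tend to zero, and so does $\|u\|_{L^3(Q_1)}$. The same holds for $\|u\|_{L^\infty L^q(Q_1)}$ by H\"older's inequality, because the support shrinks to a point and $q<2$. \qed

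\end{document}
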